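\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}


\begin{document}
\title[Twists of $3$-dimensional Calabi-Yau algebras]
{A classification-free proof of Matsuno's theorem on twists of $3$-dimensional Calabi-Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuno proved that the $3$-dimensional quadratic AS-regular algebras which are not twists of Calabi-Yau algebras by graded automorphisms are exactly the two algebras of Type E. His proof goes through the full classification of these algebras. We give a short proof which uses no classification. The question is whether the Nakayama automorphism has a cube root preserving the twisted superpotential. Linear algebra in dimension three produces such a root for all but two potentials, and a permutation of three points rules it out in Type E.
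\end{abstract}
\maketitle

\section{Introduction}

Artin-Schelter regular (AS-regular) algebras \cite{AS} play the role of polynomial rings in noncommutative algebraic geometry. A $3$-dimensional quadratic AS-regular algebra can be encoded by a geometric pair $(E,\sigma)$, following Artin-Tate-Van den Bergh \cite{ATV}, or by a twisted superpotential $w$, following \cite{AS}, Dubois-Violette \cite{D} and Bocklandt-Schedler-Wemyss \cite{BSW}. The algebra is of Type E if $E$ is an elliptic curve and $\sigma$ is the composite of a translation and a group automorphism of order $3$.

Twisting by a graded automorphism preserves the category of graded modules \cite{Z}, so one would like to know which algebras can be made Calabi-Yau in this way. The purpose of this paper is to give a direct proof of Matsuno's answer \cite[Theorem 1.1 and Section 3]{Ma}.

\begin{thm}[Theorem \ref{main}]\label{intro}
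Let $A$ be a $3$-dimensional quadratic AS-regular algebra over an algebraically closed field of characteristic $0$. Then $A$ is isomorphic to the twist of a Calabi-Yau AS-regular algebra by a graded algebra automorphism exactly when $A$ is not of Type E. The algebras of Type E form two isomorphism classes.
\end{thm}

The original proof has two parts. When $E$ is not an elliptic curve, it relies on the work of Itaba-Matsuno \cite{IM1,IM2}, who list the algebras for $\mathbb{P}^2$ and for every kind of singular cubic and untwist the entries one by one. When $E$ is an elliptic curve, it classifies the regular pairs by computing with torsion points, and then determines the automorphism groups of the Sklyanin potentials. None of these lists or computations is used here. From the general theory we need only the regularity criterion and the construction of $(E,\sigma)$ in \cite{ATV}, and two facts on twisted superpotentials from Mori-Smith \cite{MS1}.

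Let $Q$ be the operator which measures the failure of $w$ to be cyclic. The algebra is a twist of a Calabi-Yau algebra precisely when $Q$ is a cube in the stabilizer of $w$. We decide this with two observations.
\begin{enumerate}[{\rm (1)}]
\item In Type E the map $\sigma$ has three fixed points. If $Q$ were a cube, it would fix one of them, and that point would be singular on $E$.
\item Skew-symmetrizing $w$ in two arguments gives a $3\times3$ matrix $N$ with $QN=(\det Q)NQ$. If $1$ is not an eigenvalue of $Q$, then $Q$ and $N$ determine $w$, and $N$ is not nilpotent. So $\det Q$ has order $1$, $2$ or $3$. The first two orders give a cube root, and the third gives Type E.
\end{enumerate}
The case in which $1$ is an eigenvalue of $Q$ follows from a comparison of eigenvalues.

Several ingredients are due to others. The reduction to cube roots is the formula for the Nakayama automorphism of a twist, found by Reyes-Rogalski-Zhang \cite[Theorem 5.4]{RRZ} and Mori-Smith \cite[Theorem 5.5]{MS1}. Restricting the monomials of $w$ by the eigenvalues of $Q$ is the method of \cite{AS}, where the Type E potentials first appear. For cyclic $w$, a splitting into symmetric and skew parts is used in \cite{MS2}. The closest recent result is that of Ingalls \cite[Theorem 13.1.1]{I}: a Koszul AS-regular algebra of dimension $d$ has a twist whose Nakayama automorphism is semisimple of finite order, with all prime factors of the order dividing $d$. For $d=3$ this leaves a power of $3$, and Theorem \ref{intro} says when that power can be removed. We do not use this result, but we extract roots of unipotent automorphisms in the same way as \cite[Proposition 3.2.1]{I}.

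Section 2 states the results we quote and reduces the problem to cube roots. Section 3 treats Type E by means of fixed points. Section 4 constructs the cube roots and proves Theorem \ref{intro}.

\section{Preliminaries}

The base field $k$ is algebraically closed of characteristic $0$. Algebras are connected graded, and their isomorphisms preserve degrees. We fix a $3$-dimensional vector space $V$ and put $U=V^{*}$.

\subsection{AS-regular algebras and Calabi-Yau algebras}

We use the standard definitions of AS-regular algebras \cite{AS} and Calabi-Yau algebras \cite{G}, as in \cite[Section 2]{Ma}. They enter the proof only through Theorem \ref{known} below.

For a graded automorphism $\phi$ of $A$, the \emph{twist} $A^{\phi}$ is the graded vector space $A$ with the product $a*b=a\phi^{l}(b)$ for $a\in A_l$. The map $\phi$ is also an automorphism of $A^{\phi}$, and $(A^{\phi})^{\phi^{-1}}=A$. If $A=T(V)/(R)$ with $R\subset V\otimes V$, then $v_1*\cdots*v_n=v_1\phi(v_2)\cdots\phi^{n-1}(v_n)$ for $v_i\in V$, and therefore
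\begin{equation}\label{twistrel}
A^{\phi}\cong T(V)/\big((1\otimes\phi^{-1})R\big).
\end{equation}

\subsection{Derivation-quotient algebras}

We view a potential $w\in V^{\otimes3}$ as a trilinear form on $U$. Its \emph{derivation-quotient algebra} is
\[
\D(w)=T(V)/(R),\qquad R=\{w(a,\cdot,\cdot)\mid a\in U\}.
\]

\begin{defin}
We call $w$ a \emph{nondegenerate twisted superpotential} if there is $Q\in\GL(U)$ such that
\begin{align}
&w(a,b,c)=w(Qc,a,b)&&\text{for all }a,b,c\in U,\label{T}\\
&\rank w(a,\cdot,\cdot)\geq2&&\text{for all }0\neq a\in U.\label{R}
\end{align}
\end{defin}

The operator $Q$ is unique by \eqref{R}. It is the inverse transpose of the Nakayama automorphism, in the convention of \cite{MS1}.

\begin{thm}\label{known}
\begin{enumerate}[{\rm (1)}]
\item {\rm (\cite[Theorem 1.5]{AS}, \cite[Theorem 1]{ATV})} Up to isomorphism, the $3$-dimensional quadratic AS-regular algebras are exactly the algebras $\D(w)$ with $w$ a nondegenerate twisted superpotential.
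\item {\rm (\cite[Proposition 2.12]{MS1})} For such $w$, we have $(R\otimes V)\cap(V\otimes R)=kw$.
\item {\rm (\cite[Corollary 4.5]{MS1})} For such $w$, the algebra $\D(w)$ is Calabi-Yau if and only if $Q=1$.
\end{enumerate}
\end{thm}

In \cite{ATV}, part (1) is phrased with a basis $\mathbf{x}$ of $V$ and a $3\times3$ matrix $M$ of linear forms. The entries of $M\mathbf{x}$ and of $\mathbf{x}^tM$ must be two bases of $R$, and $M$ must have rank at least $2$ at every point of $\mathbb{P}^2$. For $w=\mathbf{x}^tM\mathbf{x}$ these conditions amount to \eqref{T} and \eqref{R}, since $M(b)$ is the matrix of $w(\cdot,b,\cdot)$, which has the same rank as $w(b,\cdot,\cdot)$ by \eqref{T}.

From now on $w$ is a nondegenerate twisted superpotential. By part (2), an element $g\in\GL(V)$ induces an isomorphism $\D(w)\to\D(w')$ between two such algebras if and only if $g^{\otimes3}(w)\in k^{\times}w'$. In particular, the conjugacy class of $Q$ is an isomorphism invariant. We put
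\[
G=\{\theta\in\GL(U)\mid w(\theta a,\theta b,\theta c)=w(a,b,c)\text{ for all }a,b,c\in U\}.
\]
Three applications of \eqref{T} show that $Q\in G$. The next lemma is a form of \cite[Theorem 5.5]{MS1}, and we include its proof.

\begin{lem}\label{cube}
The algebra $\D(w)$ is isomorphic to the twist of a Calabi-Yau AS-regular algebra by a graded automorphism if and only if $Q$ is a cube in $G$.
\end{lem}

\begin{proof}
Since twisting can be undone, the first condition says that some twist $\D(w)^{\phi}$ is Calabi-Yau and AS-regular. Up to scalars, which do not affect \eqref{twistrel}, the inverse transposes of the maps $\phi|_V$ are exactly the elements $\theta\in G$. Put
\[
w^{\theta}(a,b,c):=w(a,\theta b,\theta^2c)=w(\theta^{-1}a,b,\theta c).
\]
Then $\D(w)^{\phi}\cong\D(w^{\theta})$ by \eqref{twistrel}. The form $w^{\theta}$ satisfies \eqref{R}, and
\[
w^{\theta}(a,b,c)=w(Q\theta^2c,a,\theta b)=w(\theta Q\theta^2c,\theta a,\theta^2b)=w^{\theta}(\theta Q\theta^2c,a,b).
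\]
By Theorem \ref{known}, $\D(w^{\theta})$ is AS-regular, and it is Calabi-Yau if and only if $\theta Q\theta^2=1$, that is, $Q=\theta^{-3}$.
\end{proof}

\subsection{Geometric pairs and elliptic curves}

The \emph{point scheme} $E\subset\mathbb{P}(U)$ of $\D(w)$ is defined by $\det w(p,\cdot,\cdot)=0$. By \cite{ATV}, the zero locus of $R$ in $\mathbb{P}(U)\times\mathbb{P}(U)$ is the graph of an automorphism $\sigma$ of $E$. In view of \eqref{T}, this means that
\begin{equation}\label{graph}
p\in E\text{ and }\sigma(p)=q\iff w(\cdot,p,q)=0\iff w(p,q,\cdot)=0.
\end{equation}
Here we use the same letter for a nonzero vector and for its class in $\mathbb{P}(U)$.

Suppose that $E$ is a smooth cubic, and choose an origin on it. Then $\sigma=\sigma_r\tau$, where $\sigma_r$ is the translation by a point $r$ and $\tau$ is a group automorphism. The order of $\tau$ is $1$, $2$, $3$, $4$ or $6$, and order $3$ occurs only if $j(E)=0$ \cite[III.10.1]{S}. The definition in \cite[Section 3]{Ma} thus reads as follows.

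\begin{defin}
The algebra $\D(w)$ is \emph{of Type E} if $E$ is a smooth cubic and $\tau$ has order $3$.
\end{defin}

\begin{lem}\label{three}
The algebra $\D(w)$ is of Type E if and only if $E$ is a smooth cubic and $\sigma$ has exactly three fixed points.
\end{lem}

\begin{proof}
The fixed points of $\sigma_r\tau$ are the solutions of $(1-\tau)p=r$. If $\tau=1$, there are none or infinitely many. Otherwise, since the isogeny dual to $\tau$ is $\tau^{-1}$, their number is
\[
\deg(1-\tau)=(1-\tau)(1-\tau^{-1})=2-(\tau+\tau^{-1})
\]
(see \cite[III.4.10, III.6.2]{S}). This equals $4,3,2,1$ when $\tau$ has order $2,3,4,6$ respectively.
\end{proof}

\section{Geometric pairs for Type E algebras}

We first show that Type E is an obstruction.

\begin{prop}\label{obstruction}
If $\D(w)$ is of Type E, then $Q$ is not a cube in $G$.
\end{prop}

\begin{proof}
Suppose that $Q=\theta^3$ with $\theta\in G$. By \eqref{graph}, $\theta$ permutes the three fixed points of $\sigma$. The cube of a permutation of three points is the identity or a transposition, so $Q$ fixes one of these points, say $p$. Then \eqref{graph} and \eqref{T} give
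\[
w(\cdot,p,p)=0,\qquad w(p,p,\cdot)=0,\qquad w(p,\cdot,p)=w(Qp,p,\cdot)=0.
\]
Let $a\in U$, and write the matrix of $w(p+ta,\cdot,\cdot)$ in a basis starting with $p$. Its first row and first column are divisible by $t$, and their common entry is $0$. So its determinant is divisible by $t^2$. As $a$ is arbitrary, $p$ is a singular point of $E$, a contradiction.
\end{proof}

Next we write down two algebras of Type E. Let $\ep$ be a primitive third root of unity. Label its cube roots $\al_i$ $(i\in\mathbb{Z}/3)$ so that
\[
\al_{i+1}=\ep^{-1}\al_i=\al_i^{-2}.
\]
For a basis $x_0,x_1,x_2$ of $V$, with dual basis $e_0,e_1,e_2$, put
\[
w_{\ep}:=\sum_{i\in\mathbb{Z}/3}\big(x_ix_ix_{i+1}+\al_i\,x_ix_{i+1}x_i+\al_i^2\,x_{i+1}x_ix_i\big).
\]
A different labelling of the $\al_i$ only permutes the variables cyclically.

\begin{prop}\label{model}
The potential $w_{\ep}$ is a nondegenerate twisted superpotential with $\det Q=\ep$, and $\D(w_{\ep})$ is of Type E.
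\end{prop}

\begin{proof}
Since $\al_i^2\al_{i+1}=1$, condition \eqref{T} holds with $Qe_i=\al_ie_i$, and $\det Q=\al_0\al_1\al_2=\ep$. For $a=\sum a_ie_i$, the matrix of $w_{\ep}(a,\cdot,\cdot)$ is
\[
\begin{pmatrix}
\al_0^2a_1&a_0&\al_2a_2\\
\al_0a_0&\al_1^2a_2&a_1\\
a_2&\al_1a_1&\al_2^2a_0
\end{pmatrix}.
\]
Its determinant is
\[
(\ep^2+\ep+1)a_0a_1a_2-(a_0^3+a_1^3+a_2^3)=-(a_0^3+a_1^3+a_2^3),
\]
which defines a smooth cubic. This also proves \eqref{R}, because all partial derivatives of the determinant vanish where the rank is at most $1$.

The fixed points of $\sigma$ are the nonzero solutions of $w_{\ep}(a,a,\cdot)=0$, that is, of
\[
a_{i-1}^2=\kappa_ia_ia_{i+1}\quad(i\in\mathbb{Z}/3),\qquad\text{where }\kappa_i=-\al_i(1+\al_i).
\]
If one coordinate vanishes, then all do, so we may take $a_0=1$. Since $\kappa_0\kappa_1\kappa_2=-\ep(1+\ep)=1$, the equation for $i=0$ follows from the other two. These two say that $a_2=a_1^2/\kappa_2$ and $a_1^3=\kappa_2/\kappa_1$. So there are three fixed points, and Lemma \ref{three} applies.
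\end{proof}

\section{Cube roots for twisted superpotentials}

Let $U_{\la}$ be the generalized $\la$-eigenspace of $Q$. The form $w$ vanishes on the image of $Q^{\otimes3}-1$, so
\begin{equation}\label{weights}
w(U_{\la},U_{\mu},U_{\nu})=0\quad\text{unless }\la\mu\nu=1.
\end{equation}

\begin{prop}\label{one}
If $1$ is an eigenvalue of $Q$, then $Q$ is a cube in $G$.
\end{prop}

\begin{proof}
Suppose first that $u=Q^4$ is unipotent, and put $u^t=\sum_n\binom{t}{n}(u-1)^n$ for $t\in k$. Preservation of $w$ by $u^t$ is a polynomial condition on $t$. It holds for all positive integers, hence for all $t$. Thus $Q^{-1}u^{1/3}$ is a cube root of $Q$ in $G$.

Otherwise the eigenvalues of $Q$, with multiplicity, are $1,\al,\be$ with $\al^4\neq1$. We claim that $\al\be=1$. Suppose not.
\begin{enumerate}[{\rm (i)}]
\item If $\be\neq\pm1$, then $\dim U_1=1$, and neither $\al^{-1}$ nor $\be^{-1}$ is an eigenvalue. By \eqref{weights}, for $p\in U_1$ the form $w(p,\cdot,\cdot)$ is supported on $U_1\times U_1$.
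\item If $\be=\pm1$, then $\dim U_{\al}=1$, and $\al\mu\nu=1$ with $\mu,\nu\in\{\pm1,\al\}$ forces $\mu=\nu=\al$. By \eqref{weights}, for $p\in U_{\al}$ the form $w(p,\cdot,\cdot)$ is supported on $U_{\al}\times U_{\al}$.
\end{enumerate}
In both cases the form has rank at most $1$, contrary to \eqref{R}. This proves the claim.

The eigenvalues are therefore distinct, and there is a basis $e_{-1},e_0,e_1$ with $Qe_i=\al^ie_i$. Suppose that $w(e_i,e_j,e_l)\neq0$. By \eqref{weights}, $i+j+l$ is not $\pm1$ or $\pm2$. It is not $\pm3$ either, since \eqref{T} gives $w(e_i,e_i,e_i)=\al^iw(e_i,e_i,e_i)$. So $i+j+l=0$. Hence $e_i\mapsto t^ie_i$ lies in $G$ for every $t\in k^{\times}$, and for $t^3=\al$ it is a cube root of $Q$.
\end{proof}

For the remaining case, fix a nonzero alternating trilinear form $[\cdot,\cdot,\cdot]$ on $U$. Every alternating bilinear form on $U$ equals $[v,\cdot,\cdot]$ for a unique $v$. So there is a unique linear map $N\colon U\to U$ with
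\[
[Na,b,c]=w(a,b,c)-w(a,c,b).
\]
Put $\delta=\det Q$.

\begin{lem}\label{N}
Suppose that $1$ is not an eigenvalue of $Q$. Then:
\begin{enumerate}[{\rm (1)}]
\item $QN=\delta NQ$;
\item $\tr N=\tr NQ$;
\item every $g\in\SL(U)$ commuting with $Q$ and $N$ lies in $G$;
\item $N$ is not nilpotent.
\end{enumerate}
\end{lem}

\begin{proof}
As $Q\in G$, we have $[Na,b,c]=[NQa,Qb,Qc]=\delta[Q^{-1}NQa,b,c]$. This is (1).

By \eqref{T},
\[
w(a,c,b)-w(c,a,b)=w(Qb,a,c)-w(Qb,c,a)=[NQb,a,c].
\]
Adding the definition of $N$, and using $w(c,a,b)=w(a,b,Q^{-1}c)$, we obtain
\begin{equation}\label{key}
w\big(a,b,(1-Q^{-1})c\big)=w(a,b,c)-w(c,a,b)=[Na,b,c]-[a,NQb,c].
\end{equation}
Summing the second equality over the cyclic permutations of $(a,b,c)$ gives $0=(\tr N-\tr NQ)[a,b,c]$, which is (2).

Since $1-Q^{-1}$ is invertible, \eqref{key} expresses $w$ in terms of $Q$, $N$ and $[\cdot,\cdot,\cdot]$. This proves (3).

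Finally, suppose that $N$ is nilpotent, and choose $0\neq p\in\ker N$. The nilpotent map induced by $N$ on the plane $U/kp$ has rank at most $1$. Hence so does the bilinear form
\[
(b,c)\mapsto-[p,NQb,c]=w\big(p,b,(1-Q^{-1})c\big).
\]
This contradicts \eqref{R} and proves (4).
\end{proof}

\begin{prop}\label{notone}
If $1$ is not an eigenvalue of $Q$, then either $Q$ is a cube in $G$, or $\delta$ is a primitive third root of unity and $Q$ has characteristic polynomial $t^3-\delta$.
\end{prop}

\begin{proof}
By Lemma \ref{N}, $N$ has a nonzero eigenvalue $n$ and is conjugate to $\delta N$. So $n,\delta n,\delta^2n,\dots$ are all eigenvalues of $N$, and $\delta$ has order at most $3$.

Suppose that $\delta$ has order $3$. Then $N$ is invertible, and $N^{-1}QN=\delta Q$. So the eigenvalues of $Q$ have the form $\al,\delta\al,\delta^2\al$. Their product is $\al^3=\delta$, and the characteristic polynomial is $t^3-\delta$.

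Now suppose that $\delta=\pm1$. Let $C$ be the algebra of endomorphisms of $U$ commuting with both $Q$ and $N$. It contains $Q^2$ and $N^2$. We claim that some element of $C$ has two distinct eigenvalues.
\begin{enumerate}[{\rm (i)}]
\item If $\delta=-1$, then $\det N=-\det N$, so $N^2$ has the eigenvalues $0$ and $n^2$.
\item If $\delta=1$, then $N,Q\in C$. If each had a single eigenvalue, say $n$ and $\al$, then Lemma \ref{N} (2) would give $3n=3n\al$. This is impossible because $n\neq0$ and $\al\neq1$.
\end{enumerate}
As $\dim U=3$, such an element has a simple eigenvalue. The corresponding spectral projection is an idempotent $\pi\in C$ of rank $1$.

The algebra $k[Q^2]\subset C$ is a product of local algebras, so the binomial series provides $\rho_0\in k[Q^2]$ with $\rho_0^3=Q^2$. The scalar $\zeta=\det\rho_0$ satisfies $\zeta^3=\delta^2=1$. Put
\[
\rho=\rho_0\,(1-\pi+\zeta^{-1}\pi)\in C.
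\]
The two factors commute, so $\rho^3=Q^2$. Moreover $\det\rho=1$, so $\rho\in G$ by Lemma \ref{N} (3). Thus $Q\rho^{-1}$ is a cube root of $Q$ in $G$.
\end{proof}

\begin{lem}\label{normal}
If $Q$ has characteristic polynomial $t^3-\ep$, where $\ep$ is a primitive third root of unity, then $w=w_{\ep}$ in a suitable basis.
\end{lem}

\begin{proof}
Choose a basis with $Qe_i=\al_ie_i$ $(i\in\mathbb{Z}/3)$, where the $\al_i$ are as in Section 3. Then $\al_i\al_j\al_l=\ep^{1-i-j-l}$. By \eqref{weights}, $w(e_i,e_j,e_l)$ vanishes unless $(i,j,l)$ is a rotation of some triple $(m,m,m+1)$. With $c_i=w(e_i,e_i,e_{i+1})$, condition \eqref{T} now gives
\[
w=\sum_{i\in\mathbb{Z}/3}c_i\big(x_ix_ix_{i+1}+\al_i\,x_ix_{i+1}x_i+\al_i^2\,x_{i+1}x_ix_i\big).
\]
If $c_i=0$, then $w(e_i,\cdot,\cdot)$ is a multiple of $x_{i-1}\otimes x_{i-1}$, contrary to \eqref{R}. So all $c_i$ are nonzero. Replacing $e_i$ by $t_ie_i$ multiplies $c_i$ by $t_i^2t_{i+1}$. The choice
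\[
t_0^9=\frac{c_1^2}{c_0^4c_2},\qquad t_1=\frac{1}{c_0t_0^2},\qquad t_2=\frac{1}{c_1t_1^2}
\]
makes every $c_i$ equal to $1$.
\end{proof}

We can now prove Theorem \ref{intro}, together with a way to recognize the exceptions from $Q$ alone.

\begin{thm}\label{main}
For a $3$-dimensional quadratic AS-regular algebra $A=\D(w)$, the following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $A$ is not isomorphic to the twist of any Calabi-Yau AS-regular algebra by a graded algebra automorphism;
\item $Q$ has characteristic polynomial $t^3-\ep$ for a primitive third root of unity $\ep$;
\item $A\cong\D(w_{\ep})$ for a primitive third root of unity $\ep$;
\item $A$ is of Type E.
\end{enumerate}
Exactly two isomorphism classes of algebras satisfy these conditions.
\end{thm}

\begin{proof}
By Lemma \ref{cube}, condition (1) says that $Q$ is not a cube in $G$. So (1) implies (2) by Propositions \ref{one} and \ref{notone}. Next, (2) implies (3) by Lemma \ref{normal}, (3) implies (4) by Proposition \ref{model}, and (4) implies (1) by Proposition \ref{obstruction}.

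By Proposition \ref{model}, both choices of $\ep$ give AS-regular algebras of Type E. They are not isomorphic, because $\det Q=\ep$ is an isomorphism invariant.
\end{proof}

\end{document}
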